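# Stationary quantum nonlocality in dimeric, trimeric and larger arrays of driven molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrays of coupled two-level molecules can pass through Bell-nonlocal states before they emit. We determine how much nonlocality coherent driving can sustain indefinitely when spontaneous emission is the only source of dissipation. For a dimer whose cross-damping rate is at most half the monomer decay rate, which includes the perylene dimer of Reina, Susa and Hildner, no Hamiltonian gives a stationary violation of the CHSH inequality. Three molecules suffice for stationary nonlocality, for every positive definite damping matrix. A single continuous laser at the $N$-photon resonance is enough for generic arrays with $N\ge4$, and for trimers with collective decay. For $N$ independent emitters, the largest stationary violation of a two-setting full-correlation inequality, over all Hamiltonians, is of order $2^{N/2}/\sqrt N$. The single laser attains this order up to a factor $\sqrt{\ln N}$.

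## I. Introduction

Covalently bound perylene bisimide (PBI) molecules combine picosecond exchange dynamics with nanosecond lifetimes. Reina, Susa and Hildner [1] used this to generate Bell states in dimers and W-like states in trimers, and found numerically that the latter violate Mermin's inequality. This nonlocality is transient and disappears with the excitation. Under continuous driving they obtain mixtures with the ground state, which they do not subject to a Bell test.

Stationary entanglement under local decay was optimised over Hamiltonians by Sauer, Gneiting and Buchleitner [2]. Stationary violation of the Clauser–Horne–Shimony–Holt (CHSH) inequality has been examined in particular models. It is absent in the minimal thermal machines of Ref. [3], and Ref. [4] describes a dissipative dimer whose nonlocality appears only after filtering. It does occur with other baths [5,6], with collective dark states [7], and with engineered decay of multilevel atoms, which can stabilise GHZ states [8]. We know of no earlier Hamiltonian-independent bound on stationary Bell violations under spontaneous emission.

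Here, we derive such bounds for the master equation of Ref. [1], and construct nonlocal states that attract every initial state. The constructions need no dark states, auxiliary levels or feedback. All results are analytical.

Section II defines the arrays and the Bell tests, and Section III describes their stationary states. Section IV treats the dimer. Section V treats trimers and larger arrays, and Section VI summarises the results and their limits. Longer derivations are in the appendices.

## II. Molecular qubit registers and Bell tests

Each of $N$ molecules is a qubit with lowering operator $\sigma_j=|0\rangle\langle1|_j$. We write
$$n_j=\sigma_j^\dagger\sigma_j,\qquad K=\sum_jn_j,\qquad |\mathbf0\rangle=|0\cdots0\rangle,\qquad|\mathbf1\rangle=|1\cdots1\rangle .$$
The state obeys [1]
$$\dot\rho=-i[H,\rho]+\mathcal D(\rho),\qquad
\mathcal D(\rho)=\sum_{i,j}\Gamma_{ij}\Big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\Big).\tag{1}$$
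The damping matrix is real, symmetric and positive definite, with $\Gamma_{jj}=\Gamma$. Emission is *independent* if this matrix is diagonal. Passing to the frame of a laser leaves $\mathcal D$ unchanged and only rotates the local measurement axes.

For two qubits, let $M(\rho)$ be the sum of the two largest squared singular values of the Pauli correlation matrix. The largest CHSH value for spin observables is $2\sqrt M$, and a violation is possible exactly when $M>1$ [9].

For $N$ qubits with spin observables $O_k,O_k'$, every two-setting full-correlation Bell expression with local bound one has the form [10]
$$\mathcal B=\sum_{r\in\{0,1\}^N}f(r)\bigotimes_k\frac{O_k+(-1)^{r_k}O_k'}2,\qquad|f(r)|\le1.\tag{2}$$
We call $\Upsilon=|\mathrm{Tr}\,\rho\mathcal B|$ its violation. This family contains the Mermin–Klyshko inequality [11], whose operator for suitable settings is
$$\mathcal B=2^{(N-1)/2}\big(|\mathbf0\rangle\langle\mathbf1|+|\mathbf1\rangle\langle\mathbf0|\big).\tag{3}$$

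## III. Dissipative dynamics and stationary states

### A. Uniqueness and purity balance

For constant $H$, Eq. (1) has exactly one stationary state. To see this, let $v$ be in the kernel of a stationary $\rho$. Then $\langle v|\dot\rho|v\rangle=0$ forces $\rho\sigma_j^\dagger v=0$ for every $j$. The support of $\rho$ is thus invariant under all $\sigma_j$, and so contains $|\mathbf0\rangle$. If there were two stationary states, the positive and negative parts of their difference would be stationary [12] with orthogonal supports, which is impossible. A unique stationary state attracts every initial state [13].

The rate of change of the purity $P=\mathrm{Tr}\rho^2$ does not involve $H$:
$$\dot P=-2\Gamma\,\mathcal E(\rho),\qquad\mathcal E(\rho)=-\Gamma^{-1}\mathrm{Tr}[\rho\,\mathcal D(\rho)].\tag{4}$$
The condition $\mathcal E=0$ was used in Ref. [2] to constrain stationary states. Our upper bounds come from comparing $\mathcal E$ with Bell violations.

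### B. Well-resolved dressed states

An orthonormal basis $\{|a\rangle\}$ defines rates for the jumps $b\to a$,
$$R_{ab}=\sum_{i,j}\Gamma_{ij}\,\overline{\langle a|\sigma_i|b\rangle}\,\langle a|\sigma_j|b\rangle.\tag{5}$$
Every closed class of this Markov chain spans a subspace invariant under all $\sigma_j$, which contains $|\mathbf0\rangle$. There is therefore one closed class and one stationary distribution $\pi$.

Suppose that the eigenbasis of $H$ tends to $\{|a\rangle\}$, and that $\Gamma$ divided by the smallest level spacing tends to zero, at fixed $\Gamma_{ij}/\Gamma$. Then
$$\rho_{\rm st}\to\sum_a\pi_a|a\rangle\langle a|.\tag{6}$$
Indeed, in the eigenbasis of $H$, stationarity reads $i(E_a-E_b)\rho_{ab}=\mathcal D(\rho)_{ab}$. The off-diagonal equations make every limit point diagonal. The diagonal equations then give the balance equations for $\pi$.

A strict Bell violation of the limit state persists at finite parameters. If $H$ is unrestricted, any basis can be used in Eq. (6).

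### C. Dressing the ground and fully excited states

Take a basis that contains
$$|\phi\rangle=\cos\theta|\mathbf0\rangle+\sin\theta|\mathbf1\rangle,\qquad
|\phi^\perp\rangle=-\sin\theta|\mathbf0\rangle+\cos\theta|\mathbf1\rangle,\qquad0<\theta<\pi/4 .$$
These two states are left at rates $N\Gamma\sin^2\theta$ and $N\Gamma\cos^2\theta$, both with the branching ratios of $|\mathbf1\rangle$. The returning flux, which we write as $N\Gamma p$, divides between them in the ratio $\cos^2\theta:\sin^2\theta$. Their populations are thus $p\cot^2\theta$ and $p\tan^2\theta$.

With $\xi=2\cot2\theta$, the limit state is
$$\rho=p\big(|\psi\rangle\langle\psi|+|\mathbf0\rangle\langle\mathbf0|+\tau\big),\qquad
|\psi\rangle=\xi|\mathbf0\rangle+|\mathbf1\rangle,\qquad p^{-1}=\xi^2+2+\mathrm{Tr}\,\tau.\tag{7}$$
Here $\tau$ is diagonal in the remaining basis states and does not depend on $\xi$. It is their occupation under a unit population of $|\mathbf1\rangle$.

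For the choice $\xi^2=2+\mathrm{Tr}\,\tau$, the operator (3) gives
$$\Upsilon^2=\frac{2^{N-1}}{2+\mathrm{Tr}\,\tau}.\tag{8}$$

## IV. Absence of stationary CHSH violation in dimers

**Result 1.** *Let $N=2$ and $|\Gamma_{12}|\le\Gamma/2$. For every state and every Hamiltonian, constant or time dependent,*
$$\dot P\le-\tfrac34\Gamma\,\big[M(\rho)-1\big].\tag{9}$$
*In particular, no stationary state violates the CHSH inequality.*

The proof is in Appendix A. The PBI dimer of Ref. [1] has $\Gamma=172$ MHz and $\Gamma_{12}=-86$ MHz, so it is covered. Its exchange coupling exceeds $\Gamma$ by almost four orders of magnitude, yet no coupling or drive can make its CHSH violation permanent.

Since $1/4\le P\le1$, integration of Eq. (9) gives
$$\int_0^{t_f}(M-1)\,dt\le\frac1\Gamma .$$
For any pulse sequence and any time-dependent spin settings, the time-averaged CHSH value is therefore at most $2\sqrt{1+1/(\Gamma t_f)}$.

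Some restriction on $\Gamma_{12}$ is needed, because a Bell state becomes dark at $|\Gamma_{12}|=\Gamma$.

## V. Stationary nonlocality in trimers and larger arrays

### A. Laser driving at the $N$-photon resonance

In the frame of one laser acting equally on all molecules, the Hamiltonian of Ref. [1] extends to
$$H=H_0+\Delta K+\Omega(S+S^\dagger),\qquad
H_0=\sum_j\delta_jn_j+\sum_{i\ne j}V_{ij}\sigma_i^\dagger\sigma_j .\tag{10}$$
Here $S=\sum_j\sigma_j$, the couplings $V_{ij}$ are real and symmetric, and $\sum_j\delta_j=0$. Thus $H_0$ annihilates $|\mathbf0\rangle$ and $|\mathbf1\rangle$, and $\Delta=0$ is the $N$-photon resonance. The case $N=2$ was observed in a pair of molecules by Hettich *et al.* [14].

We call $H_0$ *regular* if its other $2^N-2$ eigenvalues are simple and nonzero, and if the $N$-photon amplitude does not vanish:
$$\mathcal A_N=\langle\mathbf1|\big(S^\dagger H_0^{-1}\big)^{N-1}S^\dagger|\mathbf0\rangle\ne0 .\tag{11}$$
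The inverse is taken on the intermediate excitation sectors.

Appendix B establishes two facts.

1. For each $N$, regularity fails only on a proper algebraic subset of the parameters $(\delta_j,V_{ij})$.
2. For regular $H_0$ and any $\theta\in(0,\pi/4)$, there is a tuning $\Delta(\Omega)$ such that $H$ is nondegenerate for small $\Omega\neq0$. As $\Omega\to0$, its eigenvectors tend to $|\phi\rangle$, $|\phi^\perp\rangle$ and the intermediate eigenvectors of $H_0$.

The laser therefore prepares the state (7), for any $\xi>0$, to any accuracy. One first chooses $\Omega$ small, and then requires $\Gamma$ to be small compared with the dressed splittings.

### B. Trimer nonlocal states

Let $a$ denote a positive outcome of the projector $|1\rangle\langle1|$. Let $b$ denote a positive outcome of the projector onto $|b\rangle\propto|1\rangle+\zeta|0\rangle$, where $\zeta^N=-1/\xi$. Select two molecules $i,j$, and let $C$ be the event that all the others give $b$. Every local model satisfies
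$$\begin{aligned}I={}&\Pr(a_ia_jC)+\Pr(a_ib_jC)+\Pr(b_ia_jC)\\&-\Pr(b_ib_jC)-\Pr(a_iC)-\Pr(a_jC)\le0 .\end{aligned}\tag{12}$$
For each deterministic strategy this is the Clauser–Horne inequality [15] multiplied by the indicator of $C$, as in Ref. [16]. It is an ordinary $N$-party Bell inequality, and no runs are discarded. Testing states close to the vacuum follows Eberhard, and Larsson and Semitecolos [17].

Let $\xi\to\infty$, so that $\zeta\to0$. The vector $|\psi\rangle$ is orthogonal to $|b\rangle^{\otimes N}$, and it contributes $1$ in the limit to each of the other five terms of $I/p$. In the rest of Eq. (7), only $|\mathbf1\rangle$ and the one-hole states $|\bar j\rangle=\sigma_j|\mathbf1\rangle$ survive the limit. Any additional population of $|\mathbf1\rangle$ cancels from Eq. (12). Hence
$$I/p\to1-\tau_i-\tau_j,\qquad\tau_j=\langle\bar j|\tau|\bar j\rangle.\tag{13}$$

Write the one-hole eigenvectors of $H_0$ as $\sum_jv_{\alpha j}|\bar j\rangle$, with real coefficients, and define
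$$g_\alpha=\Gamma^{-1}\sum_{i,j}\Gamma_{ij}v_{\alpha i}v_{\alpha j},\qquad\sum_\alpha g_\alpha=N .$$
Eigenvector $\alpha$ is fed from $|\mathbf1\rangle$ at rate $\Gamma g_\alpha$ and decays at rate $\Gamma(N-2+g_\alpha)$. By strict concavity,
$$\sum_j\tau_j=\sum_\alpha\frac{g_\alpha}{N-2+g_\alpha}\le\frac N{N-1},$$
with equality only if every $g_\alpha=1$. The two smallest $\tau_j$ sum to at most $2/N$ times the left-hand side, and so to at most $2/(N-1)$. Equation (13) now gives the following.

**Result 2.** *Let $N\ge3$, let $H_0$ be regular, and fix the ratios $\Gamma_{ij}/\Gamma$. If $N=3$, assume that the $g_\alpha$ are not all equal to one. Then there are $\Omega$ and $\Delta$ such that, for all sufficiently small $\Gamma$, the stationary state under the laser (10) violates inequality (12).*

The zig-zag PBI trimer of Ref. [1] meets these hypotheses (Appendix C).

For a trimer of independent emitters, the limit (13) is exactly zero under this drive. A different Hamiltonian removes the exception. Use the basis formed by $|\phi\rangle$, the two vectors
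$$|\chi_\pm\rangle=\big(|\phi^\perp\rangle\pm|011\rangle\big)/\sqrt2,$$
and the five remaining computational states. Each rate (5) then involves a single $\sigma_j$, so cross-damping drops out.

Set $p=\pi_\phi\sin^2\theta$ and $\xi=\cot\theta$. Then $\rho=p(|\psi\rangle\langle\psi|+\tau)$, where $\tau$ collects the seven states other than $|\phi\rangle$. As $\theta\to0$, it converges to the solution of the limiting balance equations. In units of $\Gamma p$ for fluxes and $\Gamma$ for rates, these give:

- Each $|\chi_\pm\rangle$ receives flux $1/2$ from $|\phi\rangle$ and leaves the pair at rate $2$. Its occupation is $1/4$, so $\tau_1=1/4$.
- The state $|101\rangle$ receives flux $1+2\cdot\frac14\cdot\frac12$ and decays at rate $2$, so $\tau_2=5/8$.

Equation (13) yields $I/p\to1/8>0$. Thus *for every $N\ge3$ and every positive definite damping matrix, some Hamiltonian has a nonlocal stationary state.*

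### C. Mermin violation and its optimal growth

Let emission be independent. Every state with $m$ excitations decays at rate $m\Gamma$, and under the laser (10) the flux through each sector is $N\Gamma p$. Hence $\mathrm{Tr}\,\tau=N\sum_{m=1}^{N-1}1/m$, and Eq. (8) becomes
$$\Upsilon^2=\frac{2^{N-1}}{1+N\sum_{m=1}^N1/m}.\tag{14}$$
This exceeds one for all $N\ge5$ and grows as $2^{N-1}/(N\ln N)$.

Equation (14) also holds for any damping matrix in the limit $V_{ij}\to0$ through regular values, at fixed generic detunings. The intermediate eigenvectors then tend to computational states, whose decay rates are $m\Gamma$.

No Hamiltonian does much better than this.

**Result 3.** *For independent emission, every state and every Hamiltonian, constant or time dependent, satisfy*
$$\Upsilon^2\le6\,\frac{2^N}N\Big(1-\frac{\dot P}\Gamma\Big)\tag{15}$$
*for all operators (2). Let $\Upsilon_N^*$ be the supremum of the stationary violation over Hamiltonians, inequalities and spin settings. For $N\ge6$,*
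$$\frac3{16}\,\frac{2^N}N\le(\Upsilon_N^*)^2\le6\,\frac{2^N}N.\tag{16}$$

Equation (15) is proved in Appendix D, and gives the upper bound in Eq. (16). It also bounds the time average of $\Upsilon^2$ over $[0,t_f]$ by $6\,(2^N/N)[1+1/(\Gamma t_f)]$.

For the lower bound we shorten the cascade. Keep $|\phi\rangle$ and $|\phi^\perp\rangle$. On the joint span of the computational states with $3$ or $N-1$ excitations, use a discrete Fourier basis, whose components all have equal modulus. Keep all other computational states.

For $N\ge6$ no jump connects two Fourier states. By Eq. (5) they all have the same incoming and outgoing rates, so $\tau$ is a multiple $u$ of the identity on their span.

The whole flux passes from three excitations to two, which gives $3\binom N3u=N$. The flux through each sector $4\le m\le N-1$ is then $N(N-1)u=2N/(N-2)$, in units of $\Gamma p$. Therefore
$$\mathrm{Tr}\,\tau=N\Big(1+\frac12+\frac13\Big)+\frac{2N}{N-2}\sum_{m=4}^{N-1}\frac1m\le\frac{7N}3 .$$
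Since $2+7N/3\le8N/3$ for $N\ge6$, Eq. (8) gives the lower bound in Eq. (16).

## VI. Summary

The nonlocality found in Ref. [1] can be made permanent in a trimer, but the CHSH violation of the dimer cannot. For large arrays of independent emitters, stationarity costs a factor of order $\sqrt N$ relative to the quantum maximum $2^{(N-1)/2}$. A single global laser loses only a further factor of order $\sqrt{\ln N}$. The bounds (9) and (15) remain valid when pure dephasing is added, since dephasing can only lower $\dot P$.

The results have the following limits.

- Result 1 concerns the CHSH inequality. We do not claim that $\Gamma/2$ is the exact threshold for stationary states.
- Result 2 gives no convergence rates. It does not establish that the particular ratio $\Gamma/V$ of PBI is small enough. The trimer violation is small, and it is that of inequality (12) rather than Mermin's.
- The lower bound in Eq. (16) and the independent-trimer construction use unrestricted Hamiltonians. The optimal constant in Eq. (16) remains open.
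- As in Ref. [1], a Bell test would require readout of individual molecules.

## Appendix A: Purity inequality for the dimer

Let $\beta=\Gamma_{12}/\Gamma$ and $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$. The dissipator has jump operators
$$L_\pm=(\sigma_1\pm\sigma_2)/\sqrt2=|\mathbf0\rangle\langle\pm|\pm|\pm\rangle\langle\mathbf1|$$
with rates $\Gamma(1\pm\beta)$. Put $p_\pm=\rho_{\pm\pm}$, $s=p_++p_-$ and $x_\pm=\rho_{\mathbf0\pm}\mp\rho_{\pm\mathbf1}$. Expanding $\mathrm{Tr}(\rho^2L_\pm^\dagger L_\pm)-\mathrm{Tr}(\rho L_\pm\rho L_\pm^\dagger)$ gives
$$\mathcal E=\sum_\pm(1\pm\beta)\big[p_\pm^2-p_\pm(1-s)+|x_\pm|^2\big]+2|\rho_{+-}|^2+2(\rho^2)_{\mathbf{11}}.\tag{A1}$$

Consider the state
$$\tilde\rho=\tfrac12\big[\rho+(\sigma_y\otimes\sigma_y)\,\bar\rho\,(\sigma_y\otimes\sigma_y)\big].$$
It has the same correlation matrix as $\rho$, and maximally mixed marginals. Its elements are
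$$\begin{gathered}\tilde\rho_{\mathbf{00}}=\tilde\rho_{\mathbf{11}}=\tfrac12(1-s),\qquad\tilde\rho_{\pm\pm}=p_\pm,\qquad\tilde\rho_{\mathbf{01}}=\rho_{\mathbf{01}},\\ \tilde\rho_{+-}=i\,\mathrm{Im}\rho_{+-},\qquad\tilde\rho_{\mathbf0\pm}=\mp\tilde\rho_{\pm\mathbf1}=x_\pm/2 .\end{gathered}$$
Therefore
$$\mathrm{Tr}\tilde\rho^2=\tfrac12(1-s)^2+\sum_\pm(p_\pm^2+|x_\pm|^2)+2|\rho_{\mathbf{01}}|^2+2(\mathrm{Im}\rho_{+-})^2,$$
$$(\tilde\rho^2)_{++}-(\tilde\rho^2)_{--}=p_+^2-p_-^2+\tfrac12(|x_+|^2-|x_-|^2).$$
Insert these in Eq. (A1), using $(\rho^2)_{\mathbf{11}}\ge|\rho_{\mathbf{01}}|^2$ and $|\rho_{+-}|\ge|\mathrm{Im}\rho_{+-}|$. With $F=2\tilde\rho^2-\tilde\rho$, we obtain
$$\mathcal E\ge\mathrm{Tr}\tilde\rho^2-\tfrac12+\tfrac12s^2+\beta\,(F_{++}-F_{--}).\tag{A2}$$
The right-hand side is affine in $\beta$, so it suffices to bound it at $\beta=\pm1/2$. We take $\beta=1/2$. The other case follows by exchanging $|+\rangle$ and $|-\rangle$ below.

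Let $q_0\ge q_1\ge q_2\ge q_3\ge0$ be the eigenvalues of $\tilde\rho$, and let $\mu=q_0-q_1-q_2+q_3$. Up to local unitaries $\tilde\rho$ is Bell diagonal. The singular values of its correlation matrix are thus, in decreasing order,
$$q_0+q_1-q_2-q_3,\qquad q_0-q_1+q_2-q_3,\qquad|\mu| .$$
It follows that
$$M=1+\mu^2-8(q_0q_3+q_1q_2),\qquad4\,\mathrm{Tr}\tilde\rho^2=1+M+\mu^2.\tag{A3}$$

Now use $s^2\ge\mu s-\mu^2/4$ in Eq. (A2), with $s=\tilde\rho_{++}+\tilde\rho_{--}$:
$$\mathcal E\ge\mathrm{Tr}\tilde\rho^2-\tfrac12-\tfrac18\mu^2+\big[\tilde\rho^2-(q_1+q_2)\tilde\rho\big]_{++}+\big[(q_0+q_3)\tilde\rho-\tilde\rho^2\big]_{--}.$$
No eigenvalue lies strictly between $q_2$ and $q_1$, so $(\tilde\rho-q_1)(\tilde\rho-q_2)\ge0$. Also $(q_0-\tilde\rho)(\tilde\rho-q_3)\ge0$. The last two terms are thus at least $-q_1q_2$ and $q_0q_3$, respectively. By Eq. (A3),
$$\mathcal E\ge\tfrac38(M-1)+2q_0q_3\ge\tfrac38(M-1).$$
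Together with Eq. (4), this proves Eq. (9).

## Appendix B: Laser-dressed eigensystem

*Tuning.* Let $\Pi$ project onto the span of $|\mathbf0\rangle$ and $|\mathbf1\rangle$, and let $Q=1-\Pi$. For small $E,\Delta,\Omega$, the operator $E-QHQ$ is invertible on the range of $Q$. Eigenvectors of $H$ with eigenvalue $E$ then correspond bijectively to solutions of $H_{\rm eff}(E)u=Eu$, where
$$H_{\rm eff}(E)=\Pi H\Pi+\Pi HQ\,(E-QHQ)^{-1}QH\Pi .$$
The $\Pi$ component of the eigenvector is $u$, and its $Q$ component is $O(\Omega)$.

The matrix $H_{\rm eff}$ is real, symmetric and analytic in the parameters. At $\Omega=0$ it equals $\mathrm{diag}(0,N\Delta)$. Each power of $\Omega$ changes $K$ by one, so its off-diagonal element is $\Omega^N[(-1)^{N-1}\mathcal A_N+o(1)]$.

Fix $u=(\cos\theta,\sin\theta)$. At $\Omega=0$ the two equations read
$$E\cos\theta=0,\qquad(N\Delta-E)\sin\theta=0,$$
and their Jacobian with respect to $(E,\Delta)$ is nonsingular. The implicit function theorem gives solutions $E(\Omega),\Delta(\Omega)\to0$. The corresponding eigenvector tends to $|\phi\rangle$.

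Its eigenvalue is simple for small $\Omega\ne0$, because the off-diagonal element is nonzero. By orthogonality, the other eigenvector with eigenvalue near zero tends to $|\phi^\perp\rangle$. The remaining eigenvalues are simple by regularity, and their eigenvectors tend to those of $H_0$.

*Genericity.* The spectral condition holds at $V_{ij}=0$ for generic detunings, so it fails only on a proper algebraic set. The amplitude $\mathcal A_N$ is a rational function, and it remains to show that it is not identically zero.

Take a star: one centre with detuning $-(N-1)\delta$, coupled with strength $V>0$ to $N-1$ mutually uncoupled leaves of detuning $\delta$. Let $|k,c\rangle$ be the unnormalised sum of all computational states with $k$ excitations and centre occupation $c$. For $1\le k\le N-1$,
$$\begin{aligned}H_0|k,0\rangle&=k\delta|k,0\rangle+V(N-k)|k,1\rangle,\\
H_0|k,1\rangle&=(k-N)\delta|k,1\rangle+Vk|k,0\rangle .\end{aligned}$$
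The amplitude (11) can be computed within the span of these vectors. At $\delta=0$ each $2\times2$ block has an antidiagonal inverse with positive entries. The matrix of $S^\dagger$ is nonnegative and has no zero column below the top state. The restricted amplitude is thus positive at $\delta=0$, and so nonzero for all but finitely many $\delta$.

For large $\delta$, the full $H_0$ is invertible on all intermediate sectors. Hence $\mathcal A_N$ is defined and nonzero at some point.

## Appendix C: PBI trimer eigensystem

The trimer of Ref. [1] has $V_{12}=V_{23}=V$ and detunings $(\delta,-2\delta,\delta)$. Its one-excitation energies are
$$\delta-V_{13},\qquad\tfrac12(V_{13}-\delta)\pm\tfrac12\sqrt{(3\delta+V_{13})^2+8V^2}.$$
The two-excitation energies follow from $\delta\to-\delta$.

In the one-excitation sector, $H_0^{-1}(1,1,1)=(x,y,x)$, where
$$x=\frac{2\delta+V}{2(V^2+\delta^2+\delta V_{13})},\qquad y=\frac{2V-\delta-V_{13}}{2(V^2+\delta^2+\delta V_{13})}.$$
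Let primes denote $\delta\to-\delta$. Then
$$\mathcal A_3=2(xx'+x'y+xy')=\frac{V(5V-2V_{13})}{2\big[(V^2+\delta^2)^2-\delta^2V_{13}^2\big]}.$$

One parameter set of Ref. [1] is $V=1200$ GHz, $V_{13}=-120$ GHz and $\delta=-400$ GHz. The six intermediate energies are then approximately $-0.28$, $1.96$, $-1.68$, $0.52$, $1.52$ and $-2.04$ THz. They are distinct and nonzero, and $\mathcal A_3\ne0$, so $H_0$ is regular. The eigenvector $(|011\rangle-|110\rangle)/\sqrt2$ has $g=1-\Gamma_{13}/\Gamma$.

Result 2 therefore applies with $\Gamma_{12}=\Gamma_{23}=-\Gamma/2$ and any $0<\Gamma_{13}<\Gamma$. Reference [1] rounds $\Gamma_{13}$ to its zero-separation value $\Gamma$. At that singular value, the singlet of the outer molecules never decays and is never populated from the ground state. Our construction does not use it.

## Appendix D: Purity inequality for $N$ independent emitters

Throughout, $\|\cdot\|$ is the Hilbert–Schmidt norm. For any matrix $X$ on $n$ qubits, with singular values $s_\alpha$, define
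$$\mathcal E(X)=\sum_k\Big[\tfrac12\mathrm{Tr}\,n_k(XX^\dagger+X^\dagger X)-\mathrm{Re}\,\mathrm{Tr}(X^\dagger\sigma_kX\sigma_k^\dagger)\Big],$$
$$e(X)=\sum_{\alpha<\beta}s_\alpha s_\beta,\qquad\mathcal F(X)=\mathcal E(X)+e(X).$$
On states, $\mathcal E$ agrees with Eq. (4), and $e(\rho)=(1-P)/2$.

For a nonnegative function $w$ on $\{0,1\}^n$, let $w(y)$ denote its sum over all strings with prefix $y$. With the convention $0/0=0$, set
$$G(w)=\sum_{k=1}^n\ \sum_{y\in\{0,1\}^{k-1}}\frac{w(y1)^2}{w(y)}.$$
This functional is subadditive, since $(a+a')^2/(b+b')\le a^2/b+a'^2/b'$.

### 1. An inequality with no dependence on $N$

We claim that, for $X\ge0$ and $w_X(x)=\langle x|X^2|x\rangle$,
$$\mathcal F(X)\ge G(w_X).\tag{D1}$$
The proof is by induction on $n$, using $2\times2$ blocks in the manner of King, and of Beigi, Datta and Rouzé [18]. For $n=0$ both sides vanish.

Split off the first qubit and write $X=\begin{pmatrix}A&C\\C^\dagger&B\end{pmatrix}$. Directly from the definitions,
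$$\begin{aligned}\mathcal E(X)&=\|B\|^2+\|C\|^2-\mathrm{Tr}AB+\mathcal E(A)+\mathcal E(B)+2\mathcal E(C),\\
e(X)&=e(A)+e(B)+\mathrm{Tr}A\,\mathrm{Tr}B-\|C\|^2 .\end{aligned}\tag{D2}$$
We need three estimates.

*(i)* Write $C=\sum_\alpha s_\alpha|u_\alpha\rangle\langle v_\alpha|$. Then
$$\mathrm{Tr}(C^\dagger\sigma_kC\sigma_k^\dagger)=\sum_{\alpha,\beta}s_\alpha s_\beta\langle u_\alpha|\sigma_k|u_\beta\rangle\overline{\langle v_\alpha|\sigma_k|v_\beta\rangle}.$$
Applying $2\,\mathrm{Re}(a\bar b)\le|a|^2+|b|^2$ to each term gives
$$2\mathcal E(C)\ge\mathcal E(|C|)+\mathcal E(|C^\dagger|),$$
where $|C|=(C^\dagger C)^{1/2}$.

*(ii)* Positivity of $X$ gives $C=A^{1/2}WB^{1/2}$ for a contraction $W$. Take second exterior powers and note that $e(C)$ is the trace norm of $\wedge^2C$. Hölder's inequality yields $e(C)\le\sqrt{e(A)e(B)}$. By Cauchy–Schwarz,
$$\begin{aligned}\mathrm{Tr}A\,\mathrm{Tr}B&=\sqrt{\big(\|A\|^2+2e(A)\big)\big(\|B\|^2+2e(B)\big)}\\&\ge\|A\|\|B\|+2\sqrt{e(A)e(B)}\ \ge\ \mathrm{Tr}AB+2e(C).\end{aligned}$$
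Related block trace inequalities appear in Ref. [19].

*(iii)* Hölder's inequality also gives $\|C\|^4\le\|A\|^2\|B\|^2$. This is equivalent to
$$\|B\|^2\ge\frac{(\|B\|^2+\|C\|^2)^2}{\|A\|^2+\|B\|^2+2\|C\|^2},$$
whose right-hand side is the $k=1$ term of $G(w_X)$.

Adding the two equations (D2) and using (i) and (ii), we find
$$\mathcal F(X)\ge\|B\|^2+\mathcal F(A)+\mathcal F(|C^\dagger|)+\mathcal F(B)+\mathcal F(|C|).$$
The restrictions of $w_X$ to first bit $0$ and $1$ are $w_A+w_{|C^\dagger|}$ and $w_B+w_{|C|}$, respectively. The induction hypothesis, subadditivity and (iii) now prove Eq. (D1).

For a state, writing $G=G(w_\rho)$, we conclude that
$$2G+P\le1+2\mathcal E=1-\dot P/\Gamma.\tag{D3}$$

### 2. Excitation number

Draw a string $x$ from the distribution $w_\rho/P$. Let $\nu_k$ be the conditional probability that $x_k=1$, given the earlier bits. Then $\mathbb E\sum_k\nu_k^2=G/P$, and so $\mathbb E(\sum_k\nu_k)^2\le NG/P$.

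The differences $x_k-\nu_k$ are orthogonal, each with second moment at most $1/4$. The triangle inequality gives
$$\|K\rho\|=\Big[P\,\mathbb E\Big(\sum_kx_k\Big)^2\Big]^{1/2}\le\sqrt{NG}+\tfrac12\sqrt{NP}.\tag{D4}$$

### 3. Bell operators

In Eq. (2), the two operators $(O_k\pm O_k')/2$ are orthogonal, and their squared norms sum to $2$. Hence $\|\mathcal B\|^2\le2^N$ (see also Ref. [20]). Moreover, $\mathcal B$ is a combination of Pauli strings with no identity factor.

With $Z_k=1-2n_k$, we have
$$N\mathcal B=\{K,\mathcal B\}+\sum_k\tfrac12\{Z_k,\mathcal B\}.$$
The $k$th term of the sum has norm at most $\|\mathcal B\|$. It consists of Pauli strings whose only identity factor is at site $k$, so the $N$ terms are mutually orthogonal.

Taking the trace with $\rho$ and using Eq. (D4),
$$N\Upsilon\le\|\mathcal B\|\big(2\|K\rho\|+\sqrt{NP}\big)\le2\sqrt{N2^N}\,\big(\sqrt G+\sqrt P\big).$$
Finally, $(\sqrt G+\sqrt P)^2\le\tfrac32(2G+P)$. With Eq. (D3), this proves Eq. (15).
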